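\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ff}[2]{#1^{\underline{#2}}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\wdeg}{wdeg}
\DeclareMathOperator{\GL}{GL}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Uniform bounds for the number of zeros of holonomic sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The zeros of a linear recurrence sequence with constant coefficients form finitely many arithmetic progressions together with a finite set. Schmidt proved that the number of pieces is bounded in terms of the order alone. For recurrences with polynomial coefficients, Bell, Burris, and Yeats proved the qualitative statement when the first and last coefficients are constant.

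We prove a uniform version of their theorem over the integers. If the recurrence has order $r$ and degree $e$, and its extreme coefficients take only odd values, then a solution has at most $4^{r+4}r^2(e+1)$ zeros outside arithmetic progressions of zeros. The linear dependence on $e$ is optimal. We also give a uniform dynamical Mordell--Lang theorem for polynomial automorphisms over a fixed finitely generated ring. Finally, we show that a binary Krawtchouk polynomial of length $n$ and degree different from $n/2$ has at most $2\log_2(n/2)$ integer zeros.

The proofs use Skolem's $p$-adic interpolation and a finite-difference form of the Dwork--Robba estimate.
\end{abstract}

\maketitle

\section{Introduction}

Let $(u_n)_{n\ge0}$ be a sequence of complex numbers satisfying a recurrence
\begin{equation}\label{eq:rec}
a_r(n)u_{n+r}+\cdots+a_1(n)u_{n+1}+a_0(n)u_n=0\qquad(n\ge0),
\end{equation}
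where the $a_i$ are polynomials of degree at most $e$ and $a_0a_r\ne0$. Such a sequence is called \emph{holonomic}. When $e=0$, the Skolem--Mahler--Lech theorem says that $\{n:u_n=0\}$ is a finite union of points and arithmetic progressions. Schmidt \cite{Sch1,Sch2} proved that their number is bounded in terms of $r$ only; see \cite{AV} for a better bound.

Whether the Skolem--Mahler--Lech theorem holds for all holonomic sequences is a question of Rubel \cite{Rub}. In general it is known up to a set of density zero \cite{BCH}. Bell, Burris, and Yeats \cite{BBY} proved it when $a_0$ and $a_r$ are constant. Their argument shows that certain $p$-adic analytic functions have finitely many zeros, without saying how many.

In this paper we bound the number of zeros uniformly for recurrences with integer coefficients. Let us say that a subset of $\Z_{\ge0}$ has \emph{type} $(m,B)$ if it is the union of some residue classes modulo $m$ and at most $B$ further integers. Our main theorem is the following.

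\begin{theorem}\label{thm:main}
Let $r\ge1$ and $e\ge0$, and let $a_0,\dots,a_r\in\Z[x]$ have degree at most $e$. Let $p$ be a prime such that $a_0a_r$ has no root modulo $p$. Then there is an integer $m<p^{r+4}$ such that the zero set of every complex solution of \eqref{eq:rec} has type
\[
\big(m,\ (e+1)\,r^2\,p^{2r+8}\big).
\]
In particular, if $a_0$ and $a_r$ are $\pm1$, then a solution has at most $4^{r+4}r^2(e+1)$ zeros which do not lie in a residue class of zeros.
\end{theorem}

The bound does not involve the initial values or the sizes of the coefficients. If $a_0$ and $a_r$ are arbitrary nonzero integers, one can take $p=O(\log(2|a_0a_r|))$. For $e=0$, bounds in terms of a prime of good reduction are classical; see \cite{vdPS}. Theorem~\ref{thm:systems} is a version for first-order systems. It also bounds the number of times that a solution takes any given value.

The dependence on $e$ cannot be improved. Let $P(x)=(x-1)(x-3)\cdots(x-2e+1)$, and define
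\[
u_0=0,\qquad u_1=1,\qquad u_{n+2}=P(n+1)u_{n+1}+u_n.
\]
Then $u_0=u_2=\cdots=u_{2e}=0$ and all other terms are positive, so there are exactly $e+1$ zeros.

When $a_0$ and $a_r$ are constant, the vectors $(n,u_n,\dots,u_{n+r-1})$ form an orbit of a polynomial automorphism. Bell \cite{Bell} extended the Skolem--Mahler--Lech theorem to such orbits, and Bell, Ghioca, and Tucker \cite{BGT} extended it to \'etale maps. Our second result says that uniformity persists for nonlinear maps, although we no longer obtain an explicit constant.

\begin{theorem}\label{thm:dml}
Let $R\subset\C$ be a finitely generated ring, and let $N,d\ge1$. There exist integers $M$ and $C$, depending only on $R$, $N$, and $d$, with the following property. Let $\Phi\in R[X_1,\dots,X_N]^N$ have degree at most $d$ and Jacobian determinant in $R^\times$. Let $x\in R^N$, and let $V\subset\C^N$ be defined by equations of degree at most $d$. Then
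\[
\{n\ge0:\Phi^n(x)\in V\}
\]
is the union of at most $M$ arithmetic progressions of difference $M$ and at most $C$ further integers.
\end{theorem}

Some dependence on $R$ is necessary. Let $\zeta$ be a root of unity whose order $\ell$ is a product of $w$ distinct odd primes, and let $\Phi(X_1,X_2)=(\zeta^2X_1,\zeta X_1X_2)$, an automorphism of the torus. The orbit of $(1,1)$ meets $\{X_2=\zeta\}$ exactly when $n^2\equiv1\pmod\ell$, and $2^w$ progressions are needed to describe this set. Thus the number of progressions is not bounded in complex families of \'etale maps.

The last result concerns a family of recurrences which is singular modulo every prime. For $0\le k\le n$, the \emph{binary Krawtchouk polynomial} $K^n_k(x)$ is defined by
\[
(1-z)^x(1+z)^{n-x}=\sum_{k\ge0}K_k^n(x)z^k.
\]
It satisfies
\[
(n-x)K^n_k(x+1)-(n-2k)K^n_k(x)+xK^n_k(x-1)=0.
\]
Its integer zeros arise in coding theory and in the inversion of Radon transforms on the cube; see \cite{DG,CS,KL}. If $k=n/2$, then every odd integer between $0$ and $n$ is a zero. Let
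\[
Z(n)=\max_{k\ne n/2}\#\{x\in\Z:0\le x\le n,\ K^n_k(x)=0\}.
\]
Krasikov and Litsyn \cite{KL} conjectured that $Z(n)$ is bounded by an absolute constant. The published general bounds that we know of are at least of the size of a power of $n$. For $h\ge1$, let $J(h)$ be the largest $j\in\{0,\dots,h\}$ such that $2^j$ divides $\binom hj$.

\begin{theorem}\label{thm:kraw}
For every $n\ge3$,
\[
Z(n)\le J\big(\lfloor n/2\rfloor\big)+J\big(\lfloor (n-1)/2\rfloor\big)\le2\log_2(n/2).
\]
For every integer $t\ge1$, the number of $n\in[3,X]$ with $Z(n)\ge2t$ is at most $3(t+1)2^{-t}X$. In particular, $Z(n)$ is bounded on average.
\end{theorem}

\begin{remark}
These results fall short of the two open problems mentioned above. Theorem~\ref{thm:main} does not answer Rubel's question, since it requires a prime modulo which $a_0a_r$ has no root. We also do not know whether the dependence on that prime can be removed, as it can for $e=0$. Theorem~\ref{thm:kraw} does not prove the Krasikov--Litsyn conjecture, since $J(2^a)\ge a-1$.
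\end{remark}

\subsection{Overview of the proofs}

Skolem's method splits a sequence into finitely many subsequences, each of which is interpolated by a $p$-adic analytic function. To make the method quantitative, one has to know where the largest coefficient of this function occurs. For constant coefficients the function is an exponential polynomial, and zero estimates for exponential polynomials apply. For polynomial coefficients there is no closed form. Moreover, the first coefficients of the interpolating series can be arbitrarily small.

We therefore count the zeros of a determinant which is controlled algebraically. The plan is modeled on Coleman's effective form of Chabauty's method \cite{Col}, in which the zeros of a $p$-adic integral are bounded in terms of the zeros of an algebraic differential. The proof of Theorem~\ref{thm:main} has the following steps.
\begin{enumerate}
\item On each residue class modulo a suitable $m$, we interpolate a full fundamental matrix of the recurrence by an invertible analytic matrix on a disc of radius $p$ (Proposition~\ref{prop:interp}). The interpolation follows \cite{BBY,Poo}. What matters here is that the radius is larger than $1$.
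\item We express the higher differences of a solution in terms of the first few, with coefficients of controlled size (Lemma~\ref{lem:DR}). This is the finite-difference analogue of a theorem of Dwork and Robba \cite{DR}.
\item We deduce that every member of a finite-dimensional space of analytic functions has few zeros in the unit disc, provided that the Casoratian of the space has few zeros in the larger disc (Proposition~\ref{prop:zeros}).
\item The Casoratian of the interpolating functions divides a nonzero polynomial of degree at most $em\binom r2$. This bounds its zeros, whatever the coefficients of the recurrence.
\end{enumerate}

For nonlinear maps there is no finite-dimensional space of solutions. We replace steps (2)--(4) by Hilbert's basis theorem, applied to the coefficients of a universal interpolating series, as in Bautin's method for counting limit cycles. For Krawtchouk polynomials, a classical quadratic transformation makes the $2$-adic valuations of all the coefficients explicit. Divisibility arguments have long been used to show that particular Krawtchouk values are nonzero; see \cite{CS,KL}.

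\subsection{Organization of the paper}

Section~\ref{sec:analytic} collects the facts about $p$-adic analytic functions and finite differences that we need. In Section~\ref{sec:interp}, we interpolate solutions of linear systems and orbits of polynomial maps. In Section~\ref{sec:zeros}, we bound the zeros of an analytic function in terms of a Casoratian. The three main theorems are proved in Section~\ref{sec:uniform}.

\section{Analytic functions and finite differences}\label{sec:analytic}

\subsection{General notation}
We fix a prime $p$ and use the following notation.

\smallskip
\begin{tabular}{ll}
$\val$, $|\cdot|$ & The valuation and absolute value on $\C_p$, with $\val(p)=1$ and $|p|=1/p$.\\
$\cA$ & The ring of series in $\Q_p[[s]]$ which converge on the open disc $|s|<p$.\\
$\cM$ & The fraction field of $\cA$.\\
$\|\cdot\|_\rho$ & The Gauss norm $\|\sum c_js^j\|_\rho=\max|c_j|\rho^j$, for $1\le\rho<p$.\\
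$\ff sj$ & The falling factorial $s(s-1)\cdots(s-j+1)$.\\
$\sigma$, $\Delta$ & The shift $(\sigma f)(s)=f(s+1)$ and the difference $\Delta=\sigma-1$.\\
$D_n$ & The divided difference $\Delta^n/n!$.
\end{tabular}
\smallskip

The Gauss norms are multiplicative, so they extend to $\cM$. Since $\rho\ge1$, they are preserved by $\sigma$. We will often use the inequality $\val(j!)\le j-1$ for $j\ge1$.

\subsection{Weierstrass degrees}
For nonzero $f=\sum c_js^j\in\cA$, the \emph{Weierstrass degree} $\wdeg f$ is the largest $j$ with $|c_j|=\|f\|_1$. We use two standard consequences of the theory of Newton polygons. First, $f$ has exactly $\wdeg f$ zeros in the closed unit disc of $\C_p$, counted with multiplicity. Second, if $f$ has at most $Z$ zeros in $|s|<p$, counted with multiplicity, then
\begin{equation}\label{eq:growth}
\|f\|_\rho\le\rho^Z\|f\|_1\qquad(1\le\rho<p).
\end{equation}

The bases $(s^j)$ and $(\ff sj)$ of $\Z[s]$ are related by unitriangular integer matrices. Hence every $f\in\cA$ has an expansion
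\begin{equation}\label{eq:newton}
f=\sum_{j\ge0}b_j\ff sj,\qquad b_j=(D_jf)(0),\qquad \|f\|_\rho=\max_j|b_j|\rho^j,
\end{equation}
and $\wdeg f$ is also the largest $j$ with $|b_j|=\|f\|_1$. Conversely, if $b_j\in\Q_p$ and $\val(b_j)\ge j$ for all $j$, then $\sum b_j\ff sj$ lies in $\cA$.

\subsection{Divided differences}
The operators $D_n$ satisfy the Leibniz rule
\begin{equation}\label{eq:leibniz}
D_n(hg)=\sum_{j=0}^n(\sigma^jD_{n-j}h)\,(D_jg).
\end{equation}

\begin{lemma}\label{lem:cauchy}
For $g\in\cM$ and $n\ge0$, we have $\|D_ng\|_\rho\le\rho^{-n}\|g\|_\rho$.
\end{lemma}

\begin{proof}
For $g\in\cA$, this follows from \eqref{eq:newton} and the formula $D_n\ff sj=\binom jn\ff s{j-n}$. In general, choose a nonzero $h\in\cA$ with $hg\in\cA$, and use induction on $n$. In \eqref{eq:leibniz}, the left side and all terms with $j<n$ have norm at most $\rho^{-n}\|h\|_\rho\|g\|_\rho$. The same therefore holds for the remaining term $(\sigma^nh)D_ng$.
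\end{proof}

\section{Interpolation}\label{sec:interp}

The method of this section is that of Skolem, in the form given by Poonen \cite{Poo}; compare \cite{Bell,BBY}. We need to keep track of the radius of convergence and of the dependence on parameters, so we give the proofs.

\subsection{Linear systems}\label{sec:systems}
Let $a\in\Z_p[x]$, let $\widetilde A$ be an $r\times r$ matrix over $\Z_p[x]$, and put $A=\widetilde A/a$. We say that $A$ has \emph{good reduction} if $a(c)\det\widetilde A(c)\in\Z_p^\times$ for every $c\in\Z$. We say that it has \emph{degree at most $e$} if $a$ and the entries of $\widetilde A$ do. For $l\ge0$, set
\[
A_l(x)=A(x+l-1)\cdots A(x+1)A(x).
\]
A solution of $U_{n+1}=A(n)U_n$ satisfies $U_{n+l}=A_l(n)U_n$.

\begin{proposition}\label{prop:interp}
Suppose that $A$ has good reduction. There is a positive integer $m<p^{r+4}$, divisible by $p^4$, such that for every $c\in\Z$ there is a matrix $Y\in\GL_r(\cA)$ with
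\[
Y(0)=I,\qquad Y(s+1)=A_m(c+ms)\,Y(s).
\]
\end{proposition}

\begin{proof}
For $c\in\Z$, the matrix $A(c)$ lies in $\GL_r(\Z_p)$, and $A(c+p^2)\equiv A(c)\pmod{p^2}$. The identity
\[
A_{p^2}(c+1)A(c)=A(c+p^2)A_{p^2}(c)
\]
shows that the matrices $A_{p^2}(c)$ are all conjugate modulo $p$. Let $o$ be their common order in $\GL_r(\F_p)$. We have $o<p^r$, because the powers of a matrix lie in an $\F_p$-algebra of dimension at most $r$. Put $m=p^4o$. Then
\[
A_m(c)\equiv A_{p^2}(c)^{p^2o}\equiv I\pmod{p^2}.
\]

Fix $c$, and let $B(s)=A_m(c+ms)$. Let $\Lambda=\Z_p\langle p^2s\rangle$ be the ring of power series in $p^2s$ whose coefficients lie in $\Z_p$ and tend to $0$. The shift preserves $\Lambda$, and $\Delta\Lambda\subset p^2\Lambda$. The entries of $A_m(c+z)$ lie in $\Z_p[[z]]$ and $p^4$ divides $m$. Hence $B-I$ has entries in $p^2\Lambda$. Define
\[
B_0=I,\qquad B_{j+1}=(\sigma B_j)B-B_j=(\Delta B_j)B+B_j(B-I).
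\]
By induction, $B_j$ has entries in $p^{2j}\Lambda$.

For integers $l\ge0$, let $Y_l=B(l-1)\cdots B(0)$. The $j$th difference of this sequence is $B_j(l)Y_l$. By Newton's formula, $Y_l$ is therefore the value at $s=l$ of
\[
Y(s)=\sum_{j\ge0}\frac{B_j(0)}{j!}\,\ff sj.
\]
For $j\ge1$, the entries of $B_j(0)/j!$ have valuation at least $j+1$. Thus $Y$ has entries in $\cA$, and the entries of $Y-I$ have norm at most $1/p$ for every $\rho<p$. It follows that $Y\in\GL_r(\cA)$. The equation $Y(s+1)=B(s)Y(s)$ holds at every nonnegative integer, so it holds identically.
\end{proof}

\subsection{Polynomial maps}
In this subsection we put $q=p^2$ and $X=(X_1,\dots,X_N)$.

\begin{lemma}\label{lem:return}
There is an integer $M=M(p,N)$ with the following property. Let $\Phi\in\Z_p[X]^N$ have Jacobian determinant in $\Z_p^\times$, let $x\in\Z_p^N$, and let $y=\Phi^c(x)$ with $c\ge M$. Then
\[
q^{-1}\big(\Phi^M(y+qX)-y\big)=X+qH(X)\qquad\text{for some }H\in\Z_p[X]^N.
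\]
\end{lemma}

\begin{proof}
Let $\Phi'$ denote the Jacobian matrix. The rule $(z,g)\mapsto(\Phi(z),\Phi'(z)g)$ defines a self-map of the finite set $(\Z/q^2)^N\times\GL_N(\Z/q)$. Let $M$ be the factorial of the cardinality of this set. The orbit of $(x,I)$ is $M$-periodic from time $M$ on. By the chain rule,
\[
\Phi^M(y)\equiv y\pmod{q^2},\qquad(\Phi^M)'(y)\equiv I\pmod q.
\]
The lemma follows by expanding $\Phi^M$ around $y$.
\end{proof}

\begin{proposition}\label{prop:noether}
For every $\delta\ge1$ there is an integer $B=B(p,N,\delta)$ with the following property. Let $H\in\Z_p[X]^N$ and $P\in\Z_p[X]$ have degree at most $\delta$, and put $\Psi=X+qH$. Then $P(\Psi^l(0))$ vanishes either for all $l\ge0$ or for at most $2B$ values of $l$.
\end{proposition}

\begin{proof}
First let the coefficients of $H$ and $P$ be indeterminates, and let $S$ be the polynomial ring that they generate over $\Z_p$. The endomorphism $\tau\colon F\mapsto F\circ\Psi$ of $S[X]$ is congruent to the identity modulo $q$. Hence
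\[
c_j=q^{-j}\big((\tau-1)^jP\big)(0)
\]
lies in $S$. As $S$ is Noetherian, there is a $B$ such that every $c_j$ lies in the ideal $(c_0,\dots,c_B)$.

Now specialize the coefficients to $\Z_p$. By the binomial theorem, $P(\Psi^l(0))$ is the value at $l$ of
\[
f(s)=\sum_{j\ge0}\frac{q^jc_j}{j!}\,\ff sj\in\cA.
\]
If $c_0=\cdots=c_B=0$, then $f=0$. Otherwise, let $\mu=\min_{j\le B}\val(c_j)$, so that $\val(c_j)\ge\mu$ for all $j$. Some coefficient of $f$ with $j\le B$ has valuation at most $\mu+2B$. Every coefficient with $j>2B$ has valuation at least $\mu+j>\mu+2B$. Therefore $\wdeg f\le2B$.
\end{proof}

\section{Bounding zeros by Casoratians}\label{sec:zeros}

In this section we bound the Weierstrass degree of every member of a finite-dimensional subspace of $\cA$. The main result is Proposition~\ref{prop:zeros}.

\subsection{Higher differences}
The next lemma and its proof are adapted from the theorem of Dwork and Robba \cite{DR} on linear differential equations. Di Vizio \cite{DiV} proved an analogue for $q$-difference equations.

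\begin{lemma}\label{lem:DR}
Fix $\rho\in[1,p)$, and let $V\subset\cM$ be a $\Q_p$-subspace of dimension at most $t$. For each $n\ge0$ there exist $G_{n,0},\dots,G_{n,t-1}\in\cM$ such that
\[
D_nf=\sum_{i=0}^{t-1}G_{n,i}\,D_if\quad\text{for all }f\in V,
\qquad
\|G_{n,i}\|_\rho\le\max(n,1)^{t-1}\rho^{\,i-n}.
\]
\end{lemma}

\begin{proof}
We use induction on $t$. There is nothing to prove if $V=0$, and in particular if $t=0$.

Suppose first that $1\in V$. The case $n=0$ is trivial, so let $n\ge1$. The space $\Delta V$ has dimension at most $t-1$; let $G'_{n,i}$ be the coefficients attached to it. For $g\in V$,
\[
D_ng=\frac1n\,D_{n-1}(\Delta g)
=\frac1n\sum_{i=0}^{t-2}G'_{n-1,i}\,D_i(\Delta g)
=\sum_{i=0}^{t-2}\frac{i+1}{n}\,G'_{n-1,i}\,D_{i+1}g.
\]
Since $|(i+1)/n|\le n$, the coefficient of $D_{i+1}g$ has norm at most $n\cdot n^{t-2}\rho^{\,i+1-n}$, as required.

In general, choose a nonzero $h\in V$, and write $f=hg$ with $g\in h^{-1}V$. By \eqref{eq:leibniz} and Lemma~\ref{lem:cauchy}, there are $\alpha_{n,j},\beta_{l,i}\in\cM$, independent of $f$, such that
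\begin{align*}
D_nf&=\sum_{j\le n}\alpha_{n,j}D_jg,&\|\alpha_{n,j}\|_\rho&\le\|h\|_\rho\,\rho^{\,j-n},\\
D_lg&=\sum_{i\le l}\beta_{l,i}D_if,&\|\beta_{l,i}\|_\rho&\le\|h\|_\rho^{-1}\rho^{\,i-l}.
\end{align*}
The space $h^{-1}V$ contains $1$, so the previous case provides coefficients $G''_{j,l}$ for it. The functions
\[
G_{n,i}=\sum_{j\le n}\ \sum_{i\le l<t}\alpha_{n,j}\,G''_{j,l}\,\beta_{l,i}
\]
have the required properties, by the ultrametric inequality.
\end{proof}

\subsection{The zero estimate}
Let $V\subset\cA$ be a $\Q_p$-subspace with basis $f_1,\dots,f_t$, where $t\ge1$. Its \emph{Casoratian} is
\[
W=\det\big(D_if_j\big)_{0\le i<t,\ 1\le j\le t}\in\cA.
\]
Up to a nonzero constant, it is independent of the basis and equal to $\det(f_j(s+i))$.

\begin{proposition}\label{prop:zeros}
The Casoratian $W$ is nonzero. If it has at most $Z$ zeros in $|s|<p$, counted with multiplicity, then every nonzero $f\in V$ satisfies
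\[
\wdeg f\le2Z+t^2(3+4\log_2t).
\]
\end{proposition}

\begin{proof}
The set $V^\circ=\{f\in V:\|f\|_1\le1\}$ is a free $\Z_p$-module of rank $t$, and reduction embeds $V^\circ/pV^\circ$ in $\F_p[s]$. Choose a basis $f_1,\dots,f_t$ of $V^\circ$ whose reductions have distinct degrees $n_1<\cdots<n_t$. The Weierstrass degree of a nonzero element of $V$ is one of the $n_i$. It therefore suffices to bound $\nu=n_1+\cdots+n_t$.

Let $W^*=\det(D_{n_i}f_j)$. By \eqref{eq:newton}, the matrix $((D_{n_i}f_j)(0))$ is triangular modulo $p$, with units on the diagonal. Hence
\[
\|W^*\|_\rho\ge|W^*(0)|=1.
\]
By Lemma~\ref{lem:DR}, we have $W^*=\det(G_{n_i,l})\cdot W$, where $1\le i\le t$ and $0\le l<t$. In particular $W\ne0$.

We may assume that $\nu\ge1$. Expanding the determinant gives
\[
\|\det(G_{n_i,l})\|_\rho\le\nu^{t^2}\rho^{\binom t2-\nu}.
\]
Lemma~\ref{lem:cauchy} gives $\|W\|_1\le1$, so $\|W\|_\rho\le\rho^Z$ by \eqref{eq:growth}. Combining these estimates,
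\[
1\le\nu^{t^2}\rho^{\,Z+\binom t2-\nu}.
\]
Letting $\rho$ tend to $p$, we obtain
\[
\nu\le Z+\binom t2+t^2\log_p\nu.
\]
Since $\log_2y\le y$ for $y>0$, we have $\log_p\nu\le\log_2(2t^2)+\nu/(2t^2)$. It follows that
\[
\nu/2\le Z+t^2/2+t^2(1+2\log_2t),
\]
which is the stated bound.
\end{proof}

\section{Uniform bounds}\label{sec:uniform}

\subsection{Uniform bounds for holonomic sequences}
We first combine Propositions~\ref{prop:interp} and~\ref{prop:zeros} to treat linear systems. The terminology is that of Section~\ref{sec:systems}.

\begin{theorem}\label{thm:systems}
Let $A$ be an $r\times r$ matrix with good reduction and degree at most $e$, and let $m$ be as in Proposition~\ref{prop:interp}. Let $U_n\in\Q_p^r$ satisfy $U_{n+1}=A(n)U_n$ for $n\ge0$, and let $\lambda\in\Q_p^r$ be a row vector. On each residue class modulo $m$, the sequence $\lambda U_n$ either vanishes identically or has at most
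\[
r^2(em+3+4\log_2r)\le(e+1)\,r^2p^{r+4}
\]
zeros.
\end{theorem}

\begin{proof}
We may assume that $\lambda\ne0$. Fix $c\in\{0,\dots,m-1\}$, and let $Y$ be the matrix of Proposition~\ref{prop:interp}. Let $V\subset\cA$ be the $\Q_p$-span of the entries of $\lambda Y$, and let $t=\dim V$, so that $1\le t\le r$. The function $f=\lambda YU_c$ lies in $V$, and $f(l)=\lambda U_{c+ml}$ for $l\ge0$. By Proposition~\ref{prop:zeros}, it suffices to show that the Casoratian $W$ of $V$ has at most $em\binom t2$ zeros in $|s|<p$.

Choose $T\in\GL_r(\Q_p)$ such that
\[
\lambda YT=(f_1,\dots,f_t,0,\dots,0),
\]
where $f_1,\dots,f_t$ is a basis of $V$. Let $F$ be the $t\times t$ matrix $(f_j(s+i))$, with $0\le i<t$. Let $L$ be the $t\times r$ matrix whose $i$th row is $\lambda A_{im}(c+ms)$. Since $Y(s+i)=A_{im}(c+ms)Y(s)$, we have
\[
L=\begin{pmatrix}F&0\end{pmatrix}(YT)^{-1}.
\]
The matrix $(YT)^{-1}$ has entries in $\cA$. Hence every $t\times t$ minor of $L$ is divisible in $\cA$ by $\det F$, and so by $W$. As $W\ne0$, the matrix $L$ has rank $t$, and one of these minors is nonzero.

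Multiply the $i$th row of $L$ by $\prod_{0\le l<im}a(c+ms+l)$. Its entries become polynomials in $s$ of degree at most $eim$. Thus $W$ divides a nonzero polynomial of degree at most $\sum_{i<t}eim=em\binom t2$, which proves the claim about its zeros. The last inequality in the statement holds because $m$ and $3+4\log_2r$ are both at most $p^{r+4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The column vectors $U_n=(u_n,\dots,u_{n+r-1})$ satisfy $U_{n+1}=A(n)U_n$, where $A$ is the companion matrix of \eqref{eq:rec}. Take $a=a_r$ and $\widetilde A=a_rA$. The entries of $\widetilde A$ are integer polynomials of degree at most $e$, and $\det\widetilde A=\pm a_0a_r^{r-1}$. Thus $A$ has good reduction at $p$.

Choose a basis $\omega_1,\dots,\omega_h$ of the $\Q$-span of $u_0,\dots,u_{r-1}$. Then $u_n=\sum_i\omega_iu_n^{(i)}$, where each $u^{(i)}$ is a rational solution of \eqref{eq:rec}. Moreover, $u_n=0$ if and only if all the $u_n^{(i)}$ vanish. On a residue class modulo $m$ where $u$ is not identically zero, some $u^{(i)}$ is not identically zero. By Theorem~\ref{thm:systems}, $u$ then has at most $(e+1)r^2p^{r+4}$ zeros in that class. There are fewer than $p^{r+4}$ classes.
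\end{proof}

\begin{remark}
Applying Theorem~\ref{thm:systems} to the block diagonal matrix with blocks $A$ and $1$ gives the same kind of bound for the equation $u_n=b$. For every $b\in\C$, its solution set has type $(m,(e+1)(r+1)^2p^{2r+10})$ for some $m<p^{r+5}$.
\end{remark}

\subsection{Uniform bounds for polynomial maps}

\begin{proof}[Proof of Theorem~\ref{thm:dml}]
A finitely generated subring of $\C$ embeds in $\Z_p$ for infinitely many primes $p$ \cite{Cas}. We fix one such embedding of $R$. Expand the equations of $V$ in a basis of $\C$ over the fraction field of $R$, and clear denominators. This shows that $V\cap R^N$ is cut out by polynomials $P_i\in R[X]$ of degree at most $d$.

Let $M=M(p,N)$ be as in Lemma~\ref{lem:return}, and let $B=B(p,N,d^M)$ be as in Proposition~\ref{prop:noether}. Fix $c$ with $M\le c<2M$, and put $y=\Phi^c(x)$. Lemma~\ref{lem:return} provides a map $\Psi=X+qH$ of degree at most $d^M$ such that
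\[
\Phi^{c+Ml}(x)=y+q\Psi^l(0)\qquad(l\ge0).
\]
Apply Proposition~\ref{prop:noether} to the polynomials $P_i(y+qX)$. It shows that $\Phi^{c+Ml}(x)$ lies in $V$ either for all $l\ge0$ or for at most $2B$ values of $l$. Taking into account the integers $n<M$, we obtain the theorem with $C=M(2B+1)$.
\end{proof}

\subsection{Integer zeros of Krawtchouk polynomials}
In this subsection $p=2$.

\begin{lemma}\label{lem:J}
We have $J(h)\le\log_2h$ for $h\ge1$. For $t\ge1$, the number of positive integers $h\le H$ with $J(h)\ge t$ is at most $(t+1)2^{1-t}H$.
\end{lemma}

\begin{proof}
Suppose that $j=J(h)\ge1$, and choose $i_0\in\{0,\dots,j-1\}$ with $\val(h-i_0)$ maximal. For every other $i$ in this range, $\val(h-i)\le\val(i-i_0)$. Since $i_0!\,(j-1-i_0)!$ divides $j!$, it follows that
\[
j\le\val\binom hj\le\val(h-i_0).
\]
Thus $h-i_0$ is a positive multiple of $2^j$, which proves the first assertion. For fixed $j$, at most $j2^{-j}H$ integers $h\le H$ have this form. Finally, $\sum_{j\ge t}j2^{-j}=(t+1)2^{1-t}$.
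\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kraw}]
For integers $0\le x\le n$, we have $K^n_{n-k}(x)=(-1)^xK^n_k(x)$. We may therefore assume that $k<n/2$. Write $x=2s+\epsilon$ with $\epsilon\in\{0,1\}$. Then
\[
(1-z)^x(1+z)^{n-x}=(1-z)^\epsilon(1+z)^{n-\epsilon}\Big(1-\frac{4z}{(1+z)^2}\Big)^{s}.
\]
For $0\le j\le k$, the coefficient of $z^{k-j}$ in $(1-z)^\epsilon(1+z)^{n-\epsilon-2j}$ is
\[
\Big(\frac{n-2k}{n-2j}\Big)^{\epsilon}\binom{n-2j}{k-j}
=\Big(\frac{n-2k}{n}\Big)^{\epsilon}\binom nk\,
\frac{\ff kj\,\ff{(n-k)}j}{\ff{(n-\epsilon)}{2j}}.
\]
Hence $K^n_k(2s+\epsilon)$ is a nonzero constant multiple of the polynomial
\[
f_\epsilon(s)=\sum_{j=0}^kb_j\ff sj,\qquad
b_j=\frac{(-4)^j\,\ff kj\,\ff{(n-k)}j}{j!\ \ff{(n-\epsilon)}{2j}}.
\]

Put $h=\lfloor(n-\epsilon)/2\rfloor$, so that $k\le h$. The even factors of $\ff{(n-\epsilon)}{2j}$ are $2h,2(h-1),\dots,2(h-j+1)$. Therefore
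\[
\val(b_j)=j+\val\binom kj+\val\binom{n-k}j-\val\binom hj.
\]
This is positive when $j>J(h)$, while $b_0=1$. Thus $\wdeg f_\epsilon\le J(h)$, and $f_\epsilon$ has at most $J(h)$ integer zeros. Summing over $\epsilon$ gives the first inequality of the theorem, and Lemma~\ref{lem:J} gives the second.

If $n\le X$ and $Z(n)\ge2t$, then $J(h)\ge t$ for some $h\le X/2$ with $n\in\{2h,2h+1,2h+2\}$. By Lemma~\ref{lem:J}, there are at most $3(t+1)2^{-t}X$ such $n$. Summing this estimate over $t$ shows that $Z(n)$ is bounded on average.
\end{proof}

\end{document}
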